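\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\title{Monomial valuations and the stringy volume \\ of complexity one horospherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\CC{\mathbb{C}}
\def\LL{\mathbb{L}}
\def\AA{\mathbb{A}}
\def\PP{\mathbb{P}}
\def\E{\mathcal{E}_{st}}
\def\DF{\mathscr{E}}
\def\D{\mathfrak{D}}
\def\N{\mathscr{N}}
\def\W{\mathcal{W}}
\def\OO{\mathscr{O}}
\def\ord{\operatorname{ord}}
\def\div{\operatorname{div}}

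\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the Langlois--Pech--Raibaut formula for the stringy motivic volume of a log terminal horospherical variety of complexity one. It requires neither a description of the arc space nor a combinatorial desingularization.
\end{abstract}

\section{Introduction}

Stringy invariants were attached to log terminal varieties by Batyrev \cite{Bat98}. They are defined on a resolution of singularities, but when a large group acts they can often be expressed as sums over lattice points. Such formulas were found by Batyrev for toric varieties \cite[Theorem 4.3]{Bat98}, by Batyrev and Moreau for horospherical embeddings \cite[Theorem 4.3]{BM}, and by Langlois, Pech and Raibaut for horospherical varieties of complexity one \cite{LPR}. The purpose of this paper is to give a simpler proof of the last result, in its full generality.

The ground field is $\CC$. Let $G$ be the product of a simply connected semisimple group and a torus, and let $H\subset G$ be a closed subgroup containing a maximal unipotent subgroup. Its normalizer $P$ is parabolic and $T=P/H$ is a torus. A \emph{horospherical variety of complexity one} is a normal $G$-variety $X$ equivariantly birational to $C\times G/H$, for such an $H$ and a smooth projective curve $C$. In Timashev's classification \cite{Tim}, $X$ is given by a colored divisorial fan $\DF$. A dense open subset $\Gamma\subset C$ singles out a countable set $|\DF|_\Gamma\cap\N$ of lattice points $(y,\nu,\ell)$ in the support of $\DF$. If $X$ is $\QQ$-Gorenstein, this support carries a piecewise linear function $\omega_X$. These notions are recalled in Section~\ref{s:horo}. Writing $\LL$ for the class of the affine line, the result to be proved is the following.

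\begin{theorem}[{\cite[Theorem 1.1]{LPR}}]\label{t:main}
Suppose that the variety $X$ with data $(C,G/H,\DF)$ is $\QQ$-Gorenstein and log terminal. For every dense open subset $\Gamma\subset C$ free of special points (Definition~\ref{d:special} and Remark~\ref{r:special}), the stringy motivic volume of $X$ is
\[
\E(X)=[G/H]\sum_{(y,\nu,\ell)\in|\DF|_\Gamma\cap\N}[X_\ell]\,\LL^{\omega_X(y,\nu,\ell)},
\]
with $[X_0]=[\Gamma]$ and $[X_\ell]=\LL-1$ for $\ell\geq1$.
\end{theorem}

The proof in \cite{LPR}, the only one we know of, extends the method of \cite{BM}. It partitions the arc space into pieces indexed by the lattice points, first for torus actions and then in general, and finds the measure of each piece from its jets. It then builds a desingularization by discoloration, affinization and star subdivisions, and computes the order of the relative canonical divisor on each piece. A comparison with auxiliary toric varieties brings in $\omega_X$.

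We use none of these steps. Let $Y\to X$ be a resolution with normal crossing boundary $\sum E_i$. Expanding Batyrev's definition in geometric series gives a sum over weights $(k_i)$ on the divisors $E_i$. The sum in Theorem~\ref{t:main}, on the other hand, runs over $G$-invariant valuations $w$. We match the two sums term by term through the map
\[
w\longmapsto \bigl(w(E_i)\bigr)_i ,
\]
taking for $Y$ an equivariant resolution which maps to $C\times G/P$. The map is surjective because monomial valuations are invariant. It is injective because an invariant valuation is determined by its values on the eigenfunctions of a Borel subgroup. Injectivity also forces the strata of the boundary to be single orbits in each fiber over $C$, and this gives their classes.

From the theory of horospherical varieties we need only the description of the invariant valuations, the meaning of the support of $\DF$, and the canonical divisor with its support function. These facts come from \cite{Tim,LT} and are also the starting point of \cite{LPR}. We use Hironaka's theorem, which the definition of $\E(X)$ requires anyway, in its equivariant form. Motivic integration enters only through the fact that $\E(X)$ is well defined.

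Several of the ideas have precedents. The expansion in geometric series goes back to the toric case in \cite{Bat98}, and similar sums appear for log smooth models in \cite{BN}. The parametrization of valuations by weights on strata is classical, see \cite[Chapter II]{KKMS} and \cite[Section 3]{JM}. The coincidence of strata and orbits is familiar for log homogeneous varieties \cite{Bri}. The relation between $\omega_X$ and discrepancies is due to \cite{LPR}, and it is stated in the language of invariant valuations in \cite{Lan}.

Sections~\ref{s:stringy} and~\ref{s:horo} fix notation and state the results that we quote. The proof occupies Sections~\ref{s:val} and~\ref{s:compute}: the former compares the index sets and the coefficients of the two sums, and the latter their exponents. Section~\ref{s:example} contains an example.

\section{Resolutions and stringy invariants}\label{s:stringy}

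This section collects standard facts which hold for arbitrary varieties.

\subsection{Monomial valuations}\label{s:monomial}

Valuations of a function field are assumed to be discrete, $\QQ$-valued and trivial on $\CC$. The trivial valuation is allowed. The \emph{center} of a valuation $w$ on a variety $Y$, if it exists, is the scheme point whose local ring is dominated by the ring of $w$. For a $\QQ$-Cartier divisor $D$, we then define $w(D)$ by evaluating $w$ on a local equation at the center. If $D$ is effective, then $w(D)\geq 0$, and $w(D)>0$ exactly when the center lies on $D$. If $f:Y\to X$ is proper and birational, then $w$ has a center on $X$ if and only if it has one on $Y$, and $w(f^*D)=w(D)$.

Let $x$ be a scheme point of a smooth variety $Y$, let $(z_j)$ be a regular system of parameters at $x$, and let $k_j$ be positive integers. The \emph{monomial valuation} with weights $k_j$ sends $\phi\in\OO_{Y,x}\setminus\{0\}$ to the largest $s$ such that $\phi$ lies in the ideal generated by the monomials $\prod z_j^{e_j}$ with $\sum k_je_j\geq s$. It is $\ZZ$-valued, has center $x$, and takes the value $k_j$ on $z_j$. When all weights are $1$ it is the order of vanishing $\ord_x$, which depends only on $x$.

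Let $E=\sum_{i\in I}E_i$ be a simple normal crossing (snc) divisor on $Y$. Its \emph{strata} are the non-empty sets among the
\[
E_J^\circ=\bigcap_{j\in J}E_j\setminus\bigcup_{i\notin J}E_i\qquad(J\subset I),
\]
including $E_\emptyset^\circ=Y\setminus E$. For $k\in\ZZ_{\geq0}^I$ put $J(k)=\{i\mid k_i>0\}$, and define the set of \emph{weights}
\[
\W(E)=\{k\in\ZZ_{\geq0}^I\mid E^\circ_{J(k)}\neq\emptyset\}.
\]
Given $k\in\W(E)$ and a generic point $x$ of $E_{J(k)}^\circ$, local equations of the $E_j$ with $j\in J(k)$ define a monomial valuation $w_{x,k}$. It depends only on $(E,x,k)$ and satisfies $w_{x,k}(E_i)=k_i$ for all $i\in I$. A connected group acting on $Y$ and preserving $E$ preserves $x$ and each $E_i$, so it leaves $w_{x,k}$ invariant.

\subsection{The stringy motivic volume}

Let $X$ be a normal variety such that $rK_X$ is Cartier for some $r\geq1$. By a \emph{log resolution} $(f,E)$ we mean a proper birational morphism $f:Y\to X$ from a smooth variety, together with an snc divisor $E=\sum_{i\in I}E_i$ outside which $f$ is an open immersion. The $E_i$ need not be exceptional. For canonical divisors with $f_*K_Y=K_X$, the \emph{log discrepancies} $A_i$ are given by
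\begin{equation}\label{e:logdisc}
K_Y+E-f^*K_X=\sum_{i\in I}A_iE_i .
\end{equation}
The variety $X$ is \emph{log terminal} if all $A_i$ are positive. Its \emph{stringy motivic volume} is then
\[
\E(X)=\sum_{J\subset I}[E_J^\circ]\prod_{j\in J}\frac{\LL-1}{\LL^{A_j}-1},
\]
an element of the completion of $K_0(\mathbf{Var}_\CC)[\LL^{\pm1/r}]$ for the dimension filtration. It equals the motivic integral of $\LL^{-\ord K_{Y/X}}$ and is independent of $(f,E)$, see \cite[Theorems 6.27 and 6.28]{Bat98}, \cite{DL} and \cite[Chapter 7]{CNS}. Replacing classes by Hodge--Deligne polynomials, and $\LL$ by $uv$, gives the \emph{stringy $E$-function} $E_{st}(X;u,v)$. Since $(\LL^{A}-1)^{-1}=\sum_{k\geq1}\LL^{-kA}$ for $A>0$, we have
\begin{equation}\label{e:expanded}
\E(X)=\sum_{k\in\W(E)}[E^\circ_{J(k)}]\,(\LL-1)^{|J(k)|}\;\LL^{-\sum_i k_iA_i}.
\end{equation}

\subsection{Equivariant resolution}

We use Hironaka's theorem in the following form.

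\begin{theorem}[{\cite[Theorems 3.35, 3.36 and Proposition 3.9.1]{Kol}}]\label{t:hironaka}
Let a connected algebraic group act on a variety $W$, and let $U\subset W$ be a smooth, dense, stable open subset. There is an equivariant proper birational morphism $W'\to W$ which is an isomorphism over $U$, such that $W'$ is smooth and $W'\setminus U$ is an snc divisor. If $W$ is smooth and $W\setminus U=F\cup Z$, where $F$ is a stable snc divisor and $Z$ is a stable closed subset, the morphism can be chosen to be an isomorphism over $W\setminus Z$.
\end{theorem}

\section{Horospherical varieties of complexity one}\label{s:horo}

We now define the objects in Theorem~\ref{t:main}. A \emph{model} is a normal $G$-variety whose function field is equivariantly identified with $\CC(C\times G/H)$. Every model contains $\Gamma\times G/H$ as an open subset once $\Gamma\subset C$ is small enough.

\subsection{Invariant valuations}

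The map $G/H\to G/P$ is a Zariski locally trivial $T$-torsor. With $n=\dim T$, we thus have
\begin{equation}\label{e:GH}
[G/H]=[G/P]\,(\LL-1)^n .
\end{equation}
Fix a Borel subgroup $B\subset G$. Up to scalars, the $B$-eigenfunctions in $\CC(G/H)$ form a lattice $M$ of rank $n$. We write them $\chi^m$, with $\chi^m\chi^{m'}=\chi^{m+m'}$, and denote the dual lattice by $N$. The $\chi^m$ are the characters of $T$ in a trivialization of the torsor over the open Schubert cell. Their zeros and poles lie over the Schubert divisors of $G/P$. On a model, the closures of the inverse images of the Schubert divisors in $\Gamma\times G/H$ are the \emph{colors} $D_\alpha$.

The \emph{hyperspace} $\N_\QQ$ is the set of triples $(y,\nu,\ell)\in C\times N_\QQ\times\QQ_{\geq0}$, where $y$ is forgotten when $\ell=0$. In that case we write $(C,\nu,0)$. The triples with $\nu\in N$ and $\ell\in\ZZ$ form the subset $\N$.

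\begin{theorem}[{\cite[Corollary 19.13, Theorems 20.3 and 21.10]{Tim}, see \cite[\S1.2.3]{LT}}]\label{t:valuations}
For each $\xi=(y,\nu,\ell)\in\N_\QQ$ there is exactly one $G$-invariant valuation $w_\xi$ of $\CC(C\times G/H)$ with
\[
w_\xi(h\chi^m)=\ell\ord_y(h)+\langle m,\nu\rangle\qquad(h\in\CC(C)^*,\ m\in M),
\]
and every $G$-invariant valuation is of this form.
\end{theorem}

Explicitly, for $\phi_m\in\CC(C\times G/P)$ one has
\[
w_\xi\Bigl(\sum_m\phi_m\chi^m\Bigr)=\min_{\phi_m\neq0}\bigl(\ell\ord_{\{y\}\times G/P}(\phi_m)+\langle m,\nu\rangle\bigr).
\]
Indeed, the right-hand side defines a valuation, which is invariant because $(g\cdot\chi^m)/\chi^m\in\CC(G/P)^*$ for $g\in G$. In particular, $w_\xi$ is $\ZZ$-valued if and only if $\xi\in\N$.

\subsection{The support of a colored divisorial fan}

Let $X$ be the model with colored divisorial fan $\DF$, see \cite[\S1.3]{LT}. Only the following part of this datum matters here. Each of the finitely many members of $\DF$ has a polyhedral divisor $\D=\sum_{y\in C_0}\Delta_y\cdot[y]$. Its \emph{locus} $C_0$ is a dense open subset of $C$. The $\Delta_y\subset N_\QQ$ are polyhedra with a common recession cone $\sigma$, the \emph{tail}, and almost all of them equal $\sigma$. For $y\in C_0$, the \emph{Cayley cone} $C_y(\D)\subset N_\QQ\times\QQ_{\geq0}$ is spanned by $\sigma\times\{0\}$ and $\Delta_y\times\{1\}$. The \emph{support} $|\DF|\subset\N_\QQ$ is the union of all the sets $\{y\}\times C_y(\D)$.

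The Cayley cones of $\D$ consist of the invariant valuations which are non-negative on the corresponding affine $B$-chart of $X$. Thus the support has an intrinsic meaning \cite[Section 16, Theorem 16.19]{Tim}:
\begin{equation}\label{e:support}
|\DF|=\{\xi\in\N_\QQ\mid w_\xi\text{ has a center on }X\}.
\end{equation}
For a dense open subset $\Gamma\subset C$ we put
\[
|\DF|_\Gamma=\{(y,\nu,\ell)\in|\DF|\ \mid\ \ell=0\text{ or }y\notin\Gamma\}.
\]

\begin{definition}\label{d:special}
A point $y\in C$ is \emph{ordinary} if
\begin{enumerate}[(i)]
\item every $\D$ whose locus contains $y$ has $\Delta_y$ equal to its tail, and
\item the tails of these $\D$ cover the union of all the tails of $\DF$.
\end{enumerate}
The finitely many other points are \emph{special}.
\end{definition}

Condition (ii) holds automatically for a point lying in all the loci. We return to it in Remark~\ref{r:special}.

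\subsection{The canonical divisor and the function $\omega_X$}

Fix a canonical divisor $K_C=\sum_y b_y\cdot[y]$. By Theorem~\ref{t:valuations}, the valuation of a $G$-stable prime divisor $D$ on a model is given by a triple $(y_D,\nu_D,\ell_D)\in\N$.

\begin{theorem}[{\cite[Theorem 2.18]{LT}}]\label{t:canonical}
There are integers $a_\alpha$, depending only on $G/P$, such that every model $Y$ has the canonical divisor
\[
K_Y=\sum_D\bigl(\ell_D(b_{y_D}+1)-1\bigr)D-\sum_\alpha a_\alpha D_\alpha ,
\]
where $D$ runs over the $G$-stable prime divisors of $Y$.
\end{theorem}

We always use these representatives. The coefficient of a prime divisor depends only on its valuation, so $f_*K_Y=K_X$ for a proper birational morphism of models $f:Y\to X$.

Suppose that $X$ is $\QQ$-Gorenstein. The \emph{support function} of $K_X$ is $\vartheta_X(\xi)=w_\xi(K_X)$ for $\xi\in|\DF|$. It is linear on each Cayley cone, see \cite[Section 17]{Tim} and \cite[Corollary 2.17]{LT}. The function $\omega_X$ of \cite[Section 5.5]{LPR} is characterized by three properties: it is linear on each Cayley cone, it agrees with $\vartheta_X$ on the tails, and it equals $-1$ on the primitive generator of each ray of a Cayley cone not contained in $N_\QQ$. These generators are triples of $G$-stable prime divisors of $X$ \cite[Theorem 2.11]{LT}, so $\vartheta_X$ takes the value $\ell(b_y+1)-1$ on them. The definition therefore amounts to
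\begin{equation}\label{e:omega}
\omega_X(\xi)=w_\xi(K_X)-\ell\,(b_y+1)\qquad\text{for }\xi=(y,\nu,\ell)\in|\DF| .
\end{equation}

\section{Invariant valuations on a resolution}\label{s:val}

In this section we choose a log resolution of $X$, identify its weights with lattice points (Proposition~\ref{p:bijection}), and deduce the classes of its strata (Lemma~\ref{l:classes}).

\subsection{Adapted resolutions}

\begin{definition}\label{d:adapted}
A $G$-equivariant log resolution $(f:Y\to X,\,E)$ is \emph{adapted} to a dense open subset $\Gamma\subset C$ if
\begin{enumerate}[(i)]
\item $Y\setminus E=\Gamma\times G/H$;
\item the projection $\Gamma\times G/H\to C\times G/P$ extends to a morphism $(\pi,p):Y\to C\times G/P$;
\item $\pi$ maps each stratum either to a point of $C\setminus\Gamma$ or smoothly onto $\Gamma$.
\end{enumerate}
We call a stratum \emph{vertical} in the first case and \emph{horizontal} in the second.
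\end{definition}

\begin{lemma}\label{l:adapted}
\begin{enumerate}[(a)]
\item Every dense open subset $\Gamma_0\subset C$ contains a dense open subset $\Gamma$ which admits an adapted resolution.
\item If $(f,E)$ is adapted to $\Gamma$ and $y\in\Gamma$, then $Y_y=\pi^*[y]$ is a prime divisor and $(f,E+Y_y)$ is adapted to $\Gamma\setminus\{y\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Shrink $\Gamma_0$ so that $U_0=\Gamma_0\times G/H$ is open in $X$. Apply Theorem~\ref{t:hironaka} to the closure in $X\times C\times G/P$ of the graph of $U_0\to C\times G/P$. This gives a log resolution $Y_0\to X$ with boundary $F=Y_0\setminus U_0$ which satisfies (ii). By generic smoothness there is a dense open $\Gamma\subset\Gamma_0$ over which each stratum of $F$ is either empty, or smooth and surjective.

Apply the second part of Theorem~\ref{t:hironaka} to $Y_0$, $F$ and $Z=\pi^{-1}(C\setminus\Gamma)$. We obtain $(Y,E)$ satisfying (i) and (ii), and nothing has changed over $\Gamma$. The fibers of $Y$ over $C\setminus\Gamma$ are unions of components of $E$, so a stratum meeting one of them is vertical. The other strata are the parts over $\Gamma$ of strata of $F$, so they are horizontal.

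(b) The fiber $Y_y$ meets only horizontal strata, on which $\pi$ is smooth. Hence it is smooth and transversal to all strata. In particular it has no component in $E$, so it is the closure of $\{y\}\times G/H$. Adding $Y_y$ to $E$ splits each horizontal stratum into its fiber over $y$ and its part over $\Gamma\setminus\{y\}$.
\end{proof}

\subsection{Lattice points and weights}

Fix a resolution $(f:Y\to X,\ E=\sum_{i\in I}E_i)$ adapted to $\Gamma$. By \eqref{e:support} and the properness of $f$, the valuation $w_\xi$ has a center on $Y$ exactly when $\xi\in|\DF|$. For such a $\xi=(y,\nu,\ell)$ and for $z\in C$ we have
\begin{equation}\label{e:values}
w_\xi(D_\alpha)=0,\qquad
w_\xi(\pi^*[z])=\begin{cases}\ell&\text{if }z=y,\\0&\text{otherwise.}\end{cases}
\end{equation}
The first equality holds because the closure of the center is $G$-stable, so that $p$ maps it onto $G/P$, whereas $p(D_\alpha)$ lies in a Schubert divisor. The second holds because $w_\xi$ restricts to $\ell\ord_y$ on $\CC(C)$.

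\begin{proposition}\label{p:bijection}
The map $\xi\mapsto k(\xi)=(w_\xi(E_i))_{i\in I}$ is a bijection from $|\DF|_\Gamma\cap\N$ onto $\W(E)$. The stratum $E^\circ_{J(k(\xi))}$ is horizontal if $\ell=0$ and vertical if $\ell\geq1$.
\end{proposition}

\begin{proof}
The center of $w_\xi$ lies over the generic point of $C$ if $\ell=0$, and over $y$ otherwise. Hence $|\DF|_\Gamma\cap\N$ is the set of $\ZZ$-valued invariant valuations having a center on $Y$ which does not lie over a closed point of $\Gamma$. The center lies on $E_i$ if and only if $w_\xi(E_i)>0$, so it belongs to $E^\circ_{J(k(\xi))}$. This shows that $k(\xi)\in\W(E)$ and proves the last assertion.

Let $k\in\W(E)$ and let $x$ be a generic point of $E^\circ_{J(k)}$. By Definition~\ref{d:adapted}(iii), $x$ does not lie over a closed point of $\Gamma$. The invariant valuation $w_{x,k}$ of Section~\ref{s:monomial} thus belongs to $|\DF|_\Gamma\cap\N$, and it is sent to $k$. So the map is surjective.

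The divisors $\div(\chi^m)$ for $m\in M$, and $\pi^*[z]$ for $z\notin\Gamma$, are linear combinations of the $E_i$ and the colors. Since $w_\xi(D_\alpha)=0$, the values of $w_\xi$ on these divisors are determined by $k(\xi)$. The values on the first family are the $\langle m,\nu\rangle$, and they determine $\nu$. By \eqref{e:values}, the values on the second determine $\ell$, and also $y$ if $\ell>0$. So the map is injective.
\end{proof}

\subsection{Classes of the strata}

\begin{corollary}\label{c:orbits}
Each vertical stratum is a single $G$-orbit, and so is the fiber of a horizontal stratum over any $y\in\Gamma$.
\end{corollary}

\begin{proof}
Let $E_J^\circ$ be vertical, and fix a generic point $x$ of it. Let $o$ be the generic point of any orbit in $E_J^\circ$. The valuation $\ord_o$ is invariant and its center lies over $C\setminus\Gamma$. Hence it belongs to $|\DF|_\Gamma\cap\N$, and its weight $k$ satisfies $J(k)=J$. The valuation $w_{x,k}$ has the same weight, so $\ord_o=w_{x,k}$ by injectivity. Comparing centers gives $o=x$. Thus $E_J^\circ$ contains only one orbit.

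By Lemma~\ref{l:adapted}(b), the fiber over $y$ of a horizontal stratum is a vertical stratum of the adapted resolution $(f,E+Y_y)$, so the first case applies to it.
\end{proof}

\begin{lemma}\label{l:classes}
For every stratum we have
\[
[E_J^\circ]\,(\LL-1)^{|J|}=\begin{cases}[G/H]\,(\LL-1)&\text{if $E_J^\circ$ is vertical,}\\ [G/H]\,[\Gamma]&\text{if $E_J^\circ$ is horizontal.}\end{cases}
\]
\end{lemma}

\begin{proof}
Let $V=p^{-1}(eP)$ and $S=E_J^\circ\cap V$. Since $G\to G/P$ has local sections, $Y$ and $E_J^\circ$ are Zariski locally trivial bundles over $G/P$ with fibers $V$ and $S$. Hence
\[
[E_J^\circ]=[G/P]\,[S],\qquad \dim S=n+1-|J| .
\]
The group $H$ acts trivially on the dense subset $\Gamma\times P/H$ of $V$, so $P$ acts on $V$ through $T$. Each $G$-orbit of $Y$ therefore meets $V$ in one $T$-orbit, which is isomorphic to a torus.

In the vertical case, Corollary~\ref{c:orbits} gives $[S]=(\LL-1)^{n+1-|J|}$. In the horizontal case, it shows that every closed fiber of $S\to\Gamma$ is a $T$-orbit of dimension $n-|J|$. Then $T\times S\to S\times_\Gamma S$ is surjective, so the generic fiber is homogeneous too. It is thus a torsor under a quotient of the split torus $T_{\CC(C)}$, and it is trivial by Hilbert's Theorem~90. So $S$ is a product with fiber $(\CC^*)^{n-|J|}$ over a dense open subset of $\Gamma$. The finitely many remaining fibers are tori of the same dimension, whence $[S]=[\Gamma](\LL-1)^{n-|J|}$. In both cases we conclude by \eqref{e:GH}.
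\end{proof}

\section{Computing the stringy motivic volume}\label{s:compute}

From now on $X$ is $\QQ$-Gorenstein and log terminal.

\subsection{Log discrepancies}

We keep a resolution adapted to $\Gamma$, with log discrepancies $A_i$.

\begin{lemma}\label{l:exponent}
For $\xi\in|\DF|_\Gamma\cap\N$ we have $\omega_X(\xi)=-\sum_{i\in I}w_\xi(E_i)\,A_i$.
\end{lemma}

\begin{proof}
The $G$-stable prime divisors of $Y$ are the $E_i$ and the fibers $Y_z$ with $z\in\Gamma$. Theorem~\ref{t:canonical} can be rewritten as
\[
K_Y+E=\pi^*\Bigl(K_C+\sum_{z\notin\Gamma}[z]\Bigr)-\sum_\alpha a_\alpha D_\alpha .
\]
Indeed, $Y_z$ has triple $(z,0,1)$ and coefficient $b_z$ on both sides. For $D=E_i$, Definition~\ref{d:adapted}(iii) gives $\ell_D=0$ or $y_D\notin\Gamma$, and the coefficient is $\ell_D(b_{y_D}+1)$ on both sides.

Now let $\xi=(y,\nu,\ell)$, so that $\ell=0$ or $y\notin\Gamma$. By \eqref{e:values} we get $w_\xi(K_Y+E)=\ell(b_y+1)$. Applying $w_\xi$ to \eqref{e:logdisc} and using \eqref{e:omega}, we obtain
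\[
\sum_{i\in I}w_\xi(E_i)A_i=\ell(b_y+1)-w_\xi(K_X)=-\omega_X(\xi).\qedhere
\]
\end{proof}

\subsection{The formula}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Suppose first that $\Gamma$ admits an adapted resolution. By Proposition~\ref{p:bijection}, the series \eqref{e:expanded} is indexed by the points $\xi=(y,\nu,\ell)$ of $|\DF|_\Gamma\cap\N$. By Lemmas~\ref{l:classes} and~\ref{l:exponent}, the term of index $\xi$ is $[G/H][X_\ell]\LL^{\omega_X(\xi)}$. This is the required formula. Since all $A_i$ are positive, we also see that $\omega_X$ tends to $-\infty$ on the index set. Enlarging $\Gamma$ makes this set smaller, so the series for any larger $\Gamma$ converges as well.

By Lemma~\ref{l:adapted}(a), it remains to check that the series does not change when an ordinary point $y$ is removed from $\Gamma$. For each $(C,\nu,0)\in|\DF|\cap\N$, the removal lowers the coefficient $[\Gamma]$ by $1$ and creates the new indices $(y,\nu,\ell)$ with $\ell\geq1$. By Definition~\ref{d:special} these are exactly the new indices. The Cayley cones at $y$ have the form $\sigma\times\QQ_{\geq0}$ and $\omega_X(y,0,1)=-1$, so $\omega_X(y,\nu,\ell)=\omega_X(C,\nu,0)-\ell$. The total change attached to $\nu$ is therefore
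\[
[G/H]\,\LL^{\omega_X(C,\nu,0)}\Bigl(-1+(\LL-1)\sum_{\ell\geq1}\LL^{-\ell}\Bigr)=0.\qedhere
\]
\end{proof}

Passing to Hodge--Deligne polynomials gives the companion formula of \cite{LPR}.

\begin{corollary}
Under the hypotheses of Theorem~\ref{t:main},
\[
E_{st}(X;u,v)=E(G/H;u,v)\sum_{(y,\nu,\ell)\in|\DF|_\Gamma\cap\N}E(X_\ell;u,v)\,(uv)^{\omega_X(y,\nu,\ell)} .
\]
\end{corollary}

\begin{remark}\label{r:special}
The definition of special points in \cite{LPR} mentions only condition (i) of Definition~\ref{d:special}, but $\Gamma$ is taken inside the locus in \cite[Section 4.1]{LPR} and in the restatement of the formula in \cite{Lan}. Condition (ii) is the weakest form of this requirement that suffices.

Indeed, suppose that the points of $\Gamma$ satisfy only (i). Let $\Gamma_\nu$ be the set of $y\in\Gamma$ lying in the locus of some $\D$ whose tail contains $\nu$. Removing $y$ creates the indices $(y,\nu,\ell)$ exactly when $y\in\Gamma_\nu$. So the proof above gives the formula with $[\Gamma_\nu]$ in place of $[\Gamma]$ in the term of index $(C,\nu,0)$. The unmodified series exceeds this one by $[G/H]\sum_\nu\#(\Gamma\setminus\Gamma_\nu)\,\LL^{\omega_X(C,\nu,0)}$, whose Hodge--Deligne realization vanishes only if (ii) holds on $\Gamma$. For instance, with $X=\AA^1\times G/H$ and $\Gamma=\PP^1$ it would give $[\PP^1][G/H]$ instead of $[X]$.
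\end{remark}

\section{An example with a color}\label{s:example}

Let $G=\mathrm{SL}_2$ act by left multiplication on the quadric cone $X$ of singular $2\times2$ matrices. Here $G/H=\AA^2\setminus\{0\}$, $N=\ZZ$ and $C=\PP^1$. For $\Gamma=\AA^1$, the open subset $\Gamma\times G/H$ consists of the matrices with columns $(c,sc)$, where $c\neq0$ and $s\in\AA^1$. The fan has one colored polyhedral divisor, with locus $\PP^1$, tail $\QQ_{\geq0}$ and only non-trivial coefficient $\Delta_\infty=1+\QQ_{\geq0}$.

The blow-up of the origin is adapted to $\Gamma$. Its boundary consists of the exceptional divisor $E_1$, with triple $(C,1,0)$ and $A_1=2$, and the fiber $E_2$ over $\infty$, with triple $(\infty,1,1)$ and $A_2=1$. The weight $(k_1,k_2)\in\ZZ_{\geq0}^2$ corresponds to the lattice point $(\infty,k_1+k_2,k_2)$, where $\omega_X$ equals $-2k_1-k_2$. Theorem~\ref{t:main} gives
\[
\E(X)=(\LL^2-1)\sum_{k_1\geq0}\LL^{-2k_1}\Bigl(\LL+(\LL-1)\sum_{k_2\geq1}\LL^{-k_2}\Bigr)=\LL^2(\LL+1).
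\]
This is the class of a small resolution of $X$, a vector bundle of rank two over $\PP^1$.

\end{document}
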